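\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.4cm]{geometry}

\def\C{\mathbb{C}}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\m{\mathfrak m}
\def\f{\mathfrak f}
\def\kk{\mathfrak k}
\def\rr{\mathfrak r}
\def\eps{\varepsilon}
\def\al{\alpha}
\def\la{\lambda}
\def\ad{\mathop{\rm ad}\nolimits}
\def\End{\mathop{\rm End}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\qed{\hfill$\square$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\baselineskip=15pt

\noindent{\LARGE\bf Integrable equations of the chiral model type come from classical $r$-matrices}

\vskip1cm\hfill
\begin{minipage}{13.5cm}
{\bf Abstract}

We determine which systems $u_t=[u,T_2v]$, $v_\tau=[v,T_1u]$ on a simple Lie algebra are integrable. Apart from systems of Liouville type, one local conservation law of high enough weight forces a Lax pair, and a Lax pair forces $T_1,T_2$ to be values of a classical $r$-matrix. In the Hamiltonian case any conservation law of weight at least two suffices, and the criterion is a single tensor equation. The $r$-matrix is then of Belavin--Drinfeld type, and the system arises from a pair of compatible Lie brackets.
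\end{minipage}

\vskip1cm
\centerline{\Large\bf Introduction}
\medskip

Let $\g$ be a simple complex Lie algebra of dimension $N$ with Killing form $(\cdot,\cdot)$. We study the hyperbolic systems
\begin{equation}\label{chir}
u_t=[u,T_2v],\qquad v_\tau=[v,T_1u],\qquad u,v\in\g,
\end{equation}
where $T_1,T_2\in\End\g$. We always assume that {\it the image of each $T_i$ generates $\g$}. This holds, for example, for invertible $T_i$.

The case $T_1=T_2={\bf 1}$ is the principal chiral model \cite{pohl}. Cherednik \cite{cher} obtained integrable anisotropic systems from classical $r$-matrices; for a gauge-theoretic construction see \cite{cy}. Golubchik and Sokolov \cite{gs} started from a Lie bracket $[\cdot,\cdot]_1$ on $\g\oplus\g$ compatible with the usual one. There is then a series $S_\la={\bf 1}+O(\la)$ with
\begin{equation}\label{pencil}
[S_\la x,S_\la y]=S_\la([x,y]+\la[x,y]_1),
\end{equation}
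and one takes for $T_1,T_2$ the off-diagonal blocks of its linear coefficient. Odesskii and Sokolov \cite{os} derived explicit series of such systems from compatible associative products on $Mat_n\oplus Mat_n$. Their matrix systems restrict to $\g=sl_n$.

All these results give sufficient conditions. Lax pairs for related anisotropic sigma models have been sought by ansatz \cite{sochen,hlav,moh,sev}. Here we prove the converse: $r$-matrices are the only source of integrability for (\ref{chir}). As in the classification of Klein--Gordon equations \cite{zs}, we start from a local property of the equation and do not assume a Lax pair.

Let $J$ be the ring of polynomials in $u_1=u_\tau,u_2=u_{\tau\tau},\dots$ whose coefficients are holomorphic in $u$ on some small domain of regular semisimple elements. Give $u_j$ the weight $j$. A {\it conservation law} is an identity $\rho_t=\sigma_\tau$, where $\rho\in J$ and $\sigma$ is linear in $v$ with coefficients in $J$. Its {\it weight} is the highest weight occurring in
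$$\Phi=[{\rm grad}\,\rho,\,u],$$
where grad is the variational derivative. We disregard laws with $\Phi=0$. Their densities are sums of total derivatives and of functions of the invariants of $u$ and their derivatives, and are conserved for all $T_1,T_2$. We say that (\ref{chir}) is of {\it Liouville type} if there is a locally defined function $I(u,u_\tau)$ with $I_t=0$ which is not a function of the invariants of $u$ and their $\tau$-derivatives.

Let $K\supset\C$ be any field, for instance that of meromorphic functions of some parameters. A {\it Lax pair} is given by linear maps $P,Q:\g\to\g\otimes K$ such that $\partial_\tau+Pu$ and $\partial_t+Qv$ commute by virtue of (\ref{chir}):
\begin{equation}\label{lax}
[Pu,Qv]=P[u,T_2v]+Q[T_1u,v].
\end{equation}
Let $E_+$, $E_-$ and $E$ be the Lie algebras over $\C$ generated by $P(\g)$, by $Q(\g)$, and by both. The pair is {\it non-degenerate} if $E$ spans $\g\otimes K$ over $K$ and both $E_\pm$ are infinite-dimensional. This excludes reducible pairs, and pairs whose parameter can be gauged away from one of the operators.

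An {\it $r$-matrix} is an $\End\g$-valued function $r(\la,\mu)=\frac{\xi(\mu)}{\la-\mu}\,{\bf 1}+(\mbox{holomorphic})$ on the square of a disc, with $\xi$ holomorphic and nowhere zero, such that (see \cite{os2})
\begin{equation}\label{cybe}
[r(\la,\mu)x,r(\la,\nu)y]=r(\la,\mu)[x,r(\mu,\nu)y]+r(\la,\nu)[r(\nu,\mu)x,y].
\end{equation}
It is {\it unitary} if $r(\la,\mu)=-r(\mu,\la)^*$. Every $r$-matrix comes from a curve of geometric genus at most one \cite{abedin}. Up to equivalence, the unitary ones are elliptic (only for $sl_n$), trigonometric or rational \cite{bd}.

\medskip
{\bf Theorem 1.} {\it There is a number $n_0$, depending only on $\g$, such that the following are equivalent.

{\rm (a)} System (\ref{chir}) is not of Liouville type and has a conservation law of weight $\ge n_0$.

{\rm (b)} It is not of Liouville type and has conservation laws of all weights $n\ge2$.

{\rm (c)} It has a non-degenerate Lax pair.

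{\rm (d)} After an automorphism of $\g$ is applied to $v$, we have $T_2=r(p,q)$ and $T_1=r(q,p)$ for some $r$-matrix and some $p\ne q$.}
\medskip

For $T_1=-T_2^*$ the system is Hamiltonian, with density $(u,T_2v)$. It is the non-abelian Thirring model with an arbitrary coupling matrix. Here the answer is sharp.

\medskip
{\bf Theorem 2.} {\it Let $T_1=-T_2^*$. System (\ref{chir}) has a conservation law of weight $\ge2$ if and only if there are $R,S\in\End\g$ such that
\begin{equation}\label{crit}
T_2[v,T_1u]=[T_2v,Ru]+R[u,T_2v]+[Sv,u]\qquad\mbox{for all }u,v.
\end{equation}
If (\ref{crit}) has a solution with $S=0$, the system is of Liouville type. If it has solutions, but none with $S=0$, then {\rm (b)--(d)} hold and the $r$-matrix can be chosen unitary. In that case, up to the sign of $v$, the system comes from a pair of compatible Lie brackets on $\g\oplus\g$ as in (\ref{pencil}).}
\medskip

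Thus one higher conservation law already implies the Yang--Baxter equation. This is a counterpart of the integrability test proposed for spin chains in \cite{gm}.

In Section 1 we attach a filtered Lie algebra to (\ref{chir}). It is a version of the characteristic algebra of \cite{lss}, filtered as in \cite{weis}. In Section 2 we show that conservation laws force it to be $\g[[z]]$. We use symbols of differential polynomials, as in \cite{sw}. Section 3 passes from Lax pairs to $r$-matrices and completes the proof of Theorem 1. Theorem 2 is proved in Section 4.

\section{The characteristic Lie algebra.}

Let $\f$ be the free Lie algebra on the vector space $\g$, and let $\rr$ be the kernel of the natural graded surjection $\f\to z\g[z]$. We use the following known facts \cite{gl,kost,rich}.

(H1) The $\g$-module $H_2=\rr/[\f,\rr]$ of defining relations of $z\g[z]$ lies in degree 2 if $\g\ne sl_2$. It then equals the kernel of the bracket $\Lambda^2\g\to\g$, and is irreducible or, for $sl_n$, a sum of two dual irreducible modules. For $sl_2$ it lies in degree 3 and is irreducible of dimension 5. In particular, {\it every irreducible summand of $H_2$ has dimension greater than $N$.}

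(H2) The kernel of $\Lambda^2\g\to\g$ is spanned by the $x\wedge x'$ with $[x,x']=0$. Pairs lying in a common Cartan subalgebra are dense among commuting pairs.

\medskip
Let $D$ be the total $\tau$-derivative on $J$. The $t$-derivative of an element of $J$ is given by a derivation $X_v$, linear in $v$. It is determined by $X_vu=[u,T_2v]$ and $[X_v,D]=X_{[v,T_1u]}$, where subscripts are extended $J$-linearly. Extend $v\mapsto X_v$ and $v\mapsto T_2v$ to homomorphisms $a\mapsto X_a$ and $\eps:\f\to\g$. The latter is onto.

Make $\Hom(\g,\f)$ an $\f$-module by $(a\cdot R)x=[a,Rx]+R[x,\eps a]$. Let $a\mapsto(x\mapsto\delta_xa)$ be the 1-cocycle with $\delta_xv=[v,T_1x]$ on the generators. Explicitly,
\begin{equation}\label{delta}
\delta_x[a,b]=[\delta_xa,b]+[a,\delta_xb]+\delta_{[x,\eps a]}b-\delta_{[x,\eps b]}a .
\end{equation}
The operators $\delta_x$ do not raise the degree. The Jacobi identity gives
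\begin{equation}\label{XD}
X_au=[u,\eps a],\qquad [X_a,D]=X_{\delta_ua},\qquad a\in\f.
\end{equation}

Let $\f_k$ consist of those $a$ for which $\eps\delta_{x_1}\cdots\delta_{x_j}a=0$ for all $j<k$ and all $x_i$. Then $[\f_k,\f_l]\subset\f_{k+l}$ by (\ref{delta}). Put $G_k=\f_k/\f_{k+1}$. We have $G_0=\g$, and $\delta$ embeds $G_k$ in $\Hom(\g,G_{k-1})$ as a $\g$-submodule. In particular $G_1\subset\End\g$.

We call $G_k$ {\it standard} if the previous components are standard and $G_k\subset\End\g$ equals $\ad\g$. We then identify $G_k$ with $\g$ by the rule $\delta_xy=[y,x]$. By (\ref{delta}), standard components commute as in $\g[z]$. Also, if $k\ge2$ and $G_{k-1}$ is standard, then $G_k\supset[G_1,G_{k-1}]=\ad\g$.

\medskip
{\bf Lemma 1.} {\it The conditions $\dim\f/\f_{k+1}\le(k+1)N$ on $(T_1,T_2)$ are Zariski closed. There is $k_0=k_0(\g)\ge1$ such that if $G_{k_0}$ is standard, then all $G_k$ are.}

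{\bf Proof.} The dimension is the rank of a linear map depending polynomially on $T_1,T_2$. By Noetherianity, the conditions with $k\le k_0$ imply all the others for some $k_0$. Now use induction and $G_k\supset\ad\g$. \qed

{\bf Proposition 1.} {\it All $G_k$ are standard if and only if there is a Lax pair over $\C((z))$ such that $Pu=u/z+O(1)$ and $E_-$ is a dense subalgebra of $\g[[z]]$. Such a pair is non-degenerate.}

{\bf Proof.} Given such a pair, (\ref{lax}) shows that $Qv=T_2v+O(z)$ and that the homomorphism $\f\to E_-$ carries $\delta$ to
\begin{equation}\label{deltaP}
\delta_ua=[a,Pu]+P[u,a(0)].
\end{equation}
By induction $\f_k$ is the preimage of $z^k\g[[z]]$, so all $G_k$ are standard. The algebra $E_+$ contains elements with poles of every order, so the pair is non-degenerate.

Conversely, let all $G_k$ be standard and put $\kk=\varprojlim\f/\f_k$. By Levi's theorem we can lift $\g$ to a subalgebra of $\kk$. Then $\kk$ is a product of adjoint modules. Lift $G_1$ to a submodule. By (H1) the relations of $z\g[z]$ are mapped to zero, so we obtain an isomorphism $\g[[z]]\to\kk$.

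The cocycle $\delta$ extends to $\kk$ by continuity. Subtracting the coboundary of some $R\in\Hom(\g,\kk)$, we get a cocycle $\delta'$ that vanishes on $\g$ and is therefore $\g$-equivariant. Hence
$$\delta'_u(zx)=f(z)[x,u]+f_1(z)\{x,u\},\qquad f(0)\ne0 .$$
The second term is present only for $sl_n$, $n\ge3$, and $\{x,u\}$ is the traceless part of $xu+ux$. Apply (\ref{delta}) to $[zx,zy]=0$ with diagonal $x,y$ and $u=e_{ij}$. This gives $f_1\cdot(x_iy_j-x_jy_i)=0$, so $f_1=0$.

Thus (\ref{deltaP}) holds with $Pu=f(z)u/z+Ru$, since both sides are cocycles that agree on $\g+z\g$. Let $Qv$ be the image of $v$ in $\kk$. For $a=Qv$, (\ref{deltaP}) is (\ref{lax}). It remains to rescale $z$. \qed

Fix a Cartan subalgebra $\h$, and let $\m$ be the sum of the root spaces $\C e_\al$. For a submodule $M\subset\End\g$, denote its zero weight space by $M^0$. An element $A\in M^0$ acts on $\h$ by an operator $A_0$ and on $e_\al$ by a number $A_\al$. We call $M$ {\it transitive} if for every root $\al$ there is $A\in M^0$ with $A_\al\,\al\ne\al\circ A_0$.

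\medskip
{\bf Lemma 2.} {\it Let $M\subset\End\g$ be a submodule and $\al$ a root.

{\rm (i)} If $\al\circ A_0=0$ for all $A\in M^0$, then $M\subset\ad\g$.

{\rm (ii)} The same is true if $(A_\al+A_{-\al})\al=d\,\al\circ A_0$ for all $A\in M^0$, with a fixed $d\ge3$.

{\rm (iii)} If $M$ is transitive and $j\ge1$, then $A_\al\,\al\ne j\,\al\circ A_0$ for some $A\in M^0$.

{\rm (iv)} If $M\ne0$ consists of skew-symmetric operators, then it is transitive.}

{\bf Proof.} (i) The Weyl group orbit of $\al$ spans $\h^*$, so $A_0=0$ on $M^0$. Hence $(Ax,x')=0$ for all $A\in M$ and $x,x'\in\h$. By conjugation and (H2), this holds for all commuting $x,x'$. So the form $(Ax,x')$ is skew and factors through $[x,x']$, which means that $A\in\ad\g$.

(ii), (iii) Compress the operators of $M$ to the subalgebra $sl_2$ of the root $\al$, using the orthogonal projection. We get a submodule of $\End sl_2$, whose zero weight space is the image of $M^0$. The zero weight vectors of the three distinct irreducible summands of $\End sl_2$ act on $(e_\al,\al^\vee,e_{-\al})$ with the eigenvalues
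$$(1,1,1),\qquad(1,0,-1),\qquad(1,-2,1).$$
Evaluate the identity in (ii) on $\al^\vee$. Only the second vector satisfies it. So $A_\al+A_{-\al}=0$ on $M^0$, and (i) applies. For $j\ge2$, none of the three satisfies $A_\al\,\al=j\,\al\circ A_0$. If this identity held on $M^0$, both its sides would therefore vanish, contrary to transitivity.

(iv) Suppose $A_\al\,\al=\al\circ A_0$ on $M^0$. Evaluation on $\al^\vee$ gives $A_\al=0$, because $A_0$ is skew. By (i), $M=\ad\g$. But $A_\al=\al(x)$ for $A=\ad x$, $x\in\h$, a contradiction. \qed

{\bf Lemma 3.} {\it If (\ref{chir}) is not of Liouville type, then $G_1$ is transitive. If $G_1=\ad\g$, then (\ref{chir}) is not of Liouville type.}

{\bf Proof.} By (\ref{XD}), $X_au_1=[u_1,\eps a]+[u,\eps\delta_ua]$. So the $X_a$ act on pairs $(u,u_1)$. They are tangent to the level sets of the invariants of $u$ and their derivatives. By the Frobenius theorem, Liouville type means that they do not span the generic tangent space to these level sets. They move $u$ along its whole orbit, so we may fix a regular $u=w\in\h$. The elements $a$ with $\eps a\in\h$ then act by affine vector fields on the $\m$-component of $u_1$. An element of $\f_1$ with class $A\in G_1$ acts by the translation $[w,Aw]$. For $G_1=\ad\g$ these translations fill $\m$.

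Suppose $A_\al\,\al=\al\circ A_0$ on $G_1^0$. The weight space of weight $\al$ in $G_1$ is $e_\al\cdot G_1^0$, and
$$(e_\al\cdot A)w=\big(A_\al\,\al(w)-\al(A_0w)\big)e_\al=0 .$$
So the translations have no $e_\al$-component. By Weyl symmetry they have no $e_{-\al}$-component either. Hence the action on these two coordinates factors through the abelian algebra $\h$, with linear part $\pm\al$. The elements of $\ker\al$ act by translations commuting with a non-zero scaling, so they act trivially. The orbits in this plane have dimension at most one, and the system is of Liouville type. \qed

\section{Conservation laws.}

{\bf Proposition 2.} {\it Suppose that $G_1$ is transitive and that there is a conservation law of weight $n\ge2$.

{\rm (i)} For some root $\al$ and some $d\ge1$,
\begin{equation}\label{key}
(A_\al+A_{-\al})\,\al=d\,\al\circ A_0\qquad\mbox{for all }A\in G_1^0.
\end{equation}

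{\rm (ii)} The components $G_1,\dots,G_{n-2}$ are standard.}

{\bf Proof.} {\it Step 1. The leading part of the law.} Adjoin to $J$ a variable $\pi$ with $D\pi=\rho$ and $X_v\pi=\sigma$. The relation $[X_a,D]=X_{\delta_ua}$ still holds for generators, hence for all $a\in\f$. Apply it to $\pi$ and integrate $X_a\rho$ by parts. We obtain a linear map $s:\f\to J$ such that
\begin{equation}\label{flux}
(\Phi,\eps a)=Ds(a)+s(\delta_ua),\qquad a\in\f .
\end{equation}
The operator $D$ raises the weight by one and kills only constants. Consider the top weight of $s$ on the finite-dimensional $\delta$-stable space of elements of bounded degree. By (\ref{flux}) it is at most $n-1$. By induction, $s$ has weight at most $n-1-k$ on $\f_k$ for $k\le n-1$. Let $s_k$ be its component of that weight.

From now on, replace $\rho$ and $\Phi$ by their components of weight $n$. Then
\begin{equation}\label{chain}
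(\Phi,\eps a)=Ds_0(a),\qquad Ds_k(a)=-s_{k-1}(\delta_ua)\quad(a\in\f_k,\ 1\le k\le n-1).
\end{equation}
For $k\le n-2$ the map $s_k$ factors through $G_k$.

Choose $\h$ meeting the domain of $\rho$, and use the coordinates $u=e^{\ad y}w$ with $w\in\h$ and $y=\sum y_\al e_\al\in\m$. The first equation in (\ref{chain}) says that $\rho$ is $\g$-invariant modulo total derivatives. So $\Phi$ is equivariant. On jets with $y\equiv0$ it therefore lies in $\h\cap[\g,w]=0$. By (\ref{chain}), on such jets $s_k=0$ for $k\le n-2$, and $s_{n-1}(a)$ is constant.

Let $w(\tau)$ be any smooth path in the domain, and let $y(\tau)$ be small with compact support. Take $k\le n-1$, a constant $a_k\in G_k$, and functions $a_j(\tau)\in G_j$ with $a'_{j-1}=\delta_ua_j$ for $1\le j\le k$. Then $(\Phi,a_0)$ is the derivative of $\sum_js_j(a_j)$, where for $k=n-1$ we fix a representative of $a_k$. Hence
\begin{equation}\label{inv}
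\int(\Phi,a_0)\,d\tau=0 .
\end{equation}
In other words, the functional $H=\int(\rho(u)-\rho(w))\,d\tau$ has zero derivative in the direction $\dot u=[u,a_0]$.

Expand $H$ in powers of $y$. Let $H_m$ be the first non-zero term. It exists because $\Phi\ne0$, and $m\ge2$. Taking $k=0$ in (\ref{inv}), we find two properties. First, $H_m$ involves only products $y_{\al_1}\cdots y_{\al_m}$ with $\sum\al_i=0$. Second, its polarization vanishes when one of the arguments is constant.

\smallskip
{\it Step 2. Linearization.} Suppose that $1\le k\le n-1$ and that the components before $G_k$ are standard. Take $a_k=A\in G_k^0$. Then $a'_{k-1}=Au$, and $a'_{j-1}=[a_j,u]$ for $j<k$. Integrate from the left of the support of $y$. At $y=0$ we have $a_{k-1}=\varphi\in\h$ with $\varphi'=A_0w$, and the lower $a_j$ vanish. Since $u=w-\sum\al(w)y_\al e_\al+O(y^2)$, the direction $\dot u=[u,a_0]$ is given to first order in $y$ by
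\begin{equation}\label{lin}
\dot y_\al=(-\Lambda_\al)^{k-1}\big(A_\al\Lambda_\al-\al(\varphi)\big)y_\al,\qquad \Lambda_\al=\partial^{-1}\circ\al(w).
\end{equation}
By (\ref{inv}), each root component of $H_m$ is invariant under (\ref{lin}). We test this on functions $\chi_i(\tau)e^{\sqrt{-1}\,\nu p_i\tau}$ with compactly supported $\chi_i$, real $p_i\ne0$, $\sum p_i=0$ and $\nu\to\infty$. On such functions $\partial^{-1}$ has its usual expansion as a pseudo-differential operator, so invariance becomes an identity between symbols.

\smallskip
{\it Step 3. We have $m=2$.} Let $h(p_1,\dots,p_m)\ne0$ be the principal symbol of a root component of the polarization of $H_m$. It is a homogeneous polynomial on the hyperplane $\sum p_i=0$, with coefficients depending on the jet of $w$. Take $k=1$ in (\ref{lin}). The terms in which $\varphi$ is not differentiated cancel, since $\sum\al_i=0$. The highest remaining terms give
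$$\sum_{i=1}^m\Big(\frac{A_{\al_i}\,\al_i(w)}{p_i}-\al_i(A_0w)\frac{\partial}{\partial p_i}\Big)h=0,\qquad A\in G_1^0 .$$
Suppose $m\ge3$, so that the subspaces $p_i=0$ are distinct. By Step 1, $h$ vanishes on $p_1=0$ to some order $j\ge1$. The coefficient of $p_1^{j-1}$ gives $A_{\al_1}\al_1=j\,\al_1\circ A_0$ for all $A\in G_1^0$. This contradicts Lemma 2(iii).

\smallskip
{\it Step 4.} Thus $H_2$ has a non-zero component $\int y_{-\al}Ly_\al\,d\tau$. Here $L=l\,\partial^d+\cdots$ is a differential operator, and the coefficient of $\partial^i$ has weight $n-i$. By Step 1, both $L$ and its transpose kill the constants, so $d\ge1$. Put $\Lambda=\Lambda_\al$, $\Lambda'=\al(w)\partial^{-1}$ and $\psi=\al(\varphi)$. Invariance under (\ref{lin}) reads
\begin{equation}\label{op}
L\Lambda^{k-1}(A_\al\Lambda-\psi)+(A_{-\al}\Lambda'+\psi)\Lambda'^{\,k-1}L=0 .
\end{equation}
For $k=1$, the coefficient of $\partial^{d-1}$ gives (\ref{key}). This proves (i).

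Now let $n\ge3$. If $d=1$, then $l$ is a non-zero constant, although its weight is $n-1$. If $d=2$, then $L=\partial\circ l\circ\partial$. In that case (\ref{op}) with $k=1$ is an identity between differential operators. Applying it to $1$, we see that $l\cdot(A_\al\,\al(w)-\al(A_0w))$ is constant. Its weight is $n-2>0$, so it vanishes, contrary to transitivity. Hence $d\ge3$, and $G_1=\ad\g$ by Lemma 2(ii).

Take $k=1$ and $A=\ad x$ in (\ref{op}), with $x\in\h$ and $\al(x)\ne0$. We get $L\Lambda=\Lambda'L$. So $\al(w)^{-1}L$ commutes with $\al(w)^{-1}\partial$, and is a polynomial in it with constant coefficients. By homogeneity, $d=n$. For general $k$, (\ref{op}) now becomes
$$(A_\al+A_{-\al})L\Lambda^k+[\psi,L\Lambda^{k-1}]=0 .$$
Its leading coefficient gives $(A_\al+A_{-\al})\al=(n-k+1)\,\al\circ A_0$ for all $A\in G_k^0$. If $k\le n-2$, Lemma 2(ii) shows that $G_k\subset\ad\g$. So (ii) follows by induction. \qed

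\section{From Lax pairs to $r$-matrices.}

Fix a non-degenerate Lax pair. Let $E_\pm^n$ be the span of the commutators of length at most $n$ in $P(\g)$, respectively $Q(\g)$. From (\ref{lax}), by induction first on $l$ and then on $n$,
\begin{equation}\label{mp}
[E_+^n,E_-^l]\subset E_+^n+E_-^l .
\end{equation}
In particular $E=E_++E_-$. We first recover the spectral curve. The last assertion of the next lemma is close to the theorem on multipliers of lattices used in \cite{abedin}, which is due to Ostapenko.

\medskip
{\bf Lemma 4.} {\it There are a smooth projective curve $X$ with function field $F\subset K$, and an $F$-form $\g_F\supset E$ of $\g\otimes K$, spanned by each of $E_\pm$, with the following properties. The sets $D_\pm\subset X$ of points where $E_\pm$ has poles of unbounded order are finite, non-empty and disjoint. The algebras $E_+$, $E_-$, $E$ contain non-zero ideals $I_+$, $I_-$, $I$ which are modules over the functions regular outside $D_+$, $D_-$, $D_+\cup D_-$ respectively.}

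{\bf Proof.} Let $a\in E$, and let $W\subset E_+$ have finite codimension. By (\ref{mp}), the subspace $\{x\in W:[a,x]\in W\}$ also has finite codimension. So the smallest of the $K$-spans of such subspaces $W$ is an ideal of $\g\otimes K$. It is non-zero, since $E_+$ is infinite-dimensional. Thus every such $W$ spans $\g\otimes K$.

Let ${\cal A}_\pm$ be the unital associative $\C$-algebra generated by $\ad E_\pm$, and let ${\cal T}_\pm$ be the algebra generated by its traces. Let $F$ be the fraction field of ${\cal T}_+$. Choose a basis of $\g\otimes K$ in $E_+$. The Killing form shows that all elements of $E_+$ have coordinates in $F$. So $\g_F=FE_+$ is an $F$-form. By the previous paragraph, each $a\in E$ normalizes $\g_F$ and hence belongs to it. By symmetry, $F$ is also the fraction field of ${\cal T}_-$. It is generated by the structure constants and the coordinates of the generators of $E$, and $F\ne\C$.

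Consider a discrete valuation of $F$, trivial on $\C$, and the corresponding norm on $\g_F$. The algebra $E_\pm$ is bounded if and only if ${\cal T}_\pm$ lies in the valuation ring. Indeed, a bounded $E_\pm$ spans a lattice stable under ${\cal A}_\pm$, and the converse follows from the Killing form.

We claim that at least one of $E_\pm$ is bounded. Let $a_n$ and $b_l$ be the maximal norms on $E_+^n$ and $E_-^l$. Clearly $a_n\le C^n$ for some $C$. By Burnside's theorem, words in $\ad P(\g)$ of some bounded length $e$ span $\End_F\g_F$. So there is $c>0$ such that, for any $x,y\in\g_F$, one of these words $\theta$ satisfies $\|[\theta x,y]\|\ge c\|x\|\,\|y\|$. By (\ref{mp}),
$$c\,a_nb_l\le\max(a_{n+e},b_l).$$
If both algebras are unbounded, fix $l$ with $cb_l>2C^e$. Then $a_{n+e}\ge2C^ea_n$ for all large $n$, which contradicts $a_n\le C^n$.

If $F$ had transcendence degree at least two, we could find algebraically independent elements of ${\cal T}_+$ and ${\cal T}_-$. They would have a common pole at some discrete valuation, contrary to the claim. So $F=\C(X)$ for a curve $X$. The sets $D_\pm$ are non-empty because ${\cal T}_\pm\ne\C$, finite because $E_\pm$ is finitely generated, and disjoint by the claim.

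For the ideals we use Razmyslov's trace argument (see \cite{rowen}). The Capelli polynomial
$${\rm cap}(x;y)=\sum_{\varsigma}{\rm sgn}(\varsigma)\,y_0x_{\varsigma(1)}y_1\cdots x_{\varsigma(N^2)}y_{N^2}$$
does not vanish on $\End_F\g_F$. Its values on ${\cal A}_+$ therefore span a non-zero ideal ${\cal J}$. It is alternating in $N^2$ variables, so
$$\sum_i{\rm cap}(x_1,\dots,ax_i,\dots,x_{N^2};y)=N\,{\rm trace}(a)\,{\rm cap}(x;y).$$
Hence ${\cal T}_+{\cal J}\subset{\cal J}$. The ring ${\cal O}(X\setminus D_+)$ is the integral closure of ${\cal T}_+$. It is finite over $\C[f]$ for any $f\in{\cal T}_+$ with poles at all points of $D_+$. So its conductor $\mathfrak c$ in ${\cal T}_+$ is non-zero, and we put $I_+=\mathfrak c\,{\cal J}E_+$. The other two cases are identical. \qed

{\bf Lemma 5.} {\it Each $D_\pm$ is a single point $p_\pm$. The completion of $\g_F$ at $p_\pm$ can be identified with $\g((z_\pm))$ in such a way that $E_\mp$ is dense in $\g[[z_\pm]]$ and}
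$$Pu=u/z_++O(1),\quad Qv=T_2v+O(z_+);\qquad Qv=v/z_-+O(1),\quad Pu=T_1u+O(z_-).$$

{\bf Proof.} Let ${\cal G}$ be the direct sum of the completions of $\g_F$ at the points of $D_+$. Let $\kk$ be the closure of $E_-$ in ${\cal G}$. It is bounded, and it is open because it contains $I_-$. The ideal $I$ is dense in ${\cal G}$, since $D_-\ne\emptyset$. So ${\cal G}=E_++\kk$.

By (\ref{lax}), $[Qv,Pu]\equiv P[T_2v,u]$ modulo $\kk$. The kernel of $P:\g\to{\cal G}/\kk$ is therefore an ideal. It is zero, as $E_+$ is unbounded. The action of $\kk$ on the image defines a continuous surjection $\kk\to\g$ with $Qv\mapsto T_2v$. Since $\kk$ is an inverse limit of finite-dimensional Lie algebras, this surjection has a Levi section $\g\subset\kk$.

At each point of $D_+$ the section is either zero or identifies the completion of $\g_F$ with $\g\otimes F_p$, where $F_p$ is the completed field. So ${\cal G}=(\g\otimes B)\oplus{\cal G}'$, where $B$ is a product of fields $F_p$ and $\g$ acts trivially on ${\cal G}'$. Accordingly $\kk=(\g\otimes O)\oplus\kk'$ for an open bounded unital subring $O\subset B$. By equivariance, $Pu\equiv u\otimes f$ modulo $\kk$ for some $f\in B$. Since $\kk$ and $P(\g)$ generate ${\cal G}$, we get ${\cal G}'=0$ and $B=O[f]$.

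The surjection $\kk\to\g$ is given by a character of $O$. Its kernel $\mathfrak p$ satisfies $\mathfrak pf\subset O$. If $e\in\mathfrak p$ is idempotent, then $eB\subset O$ is bounded, so $e=0$. Hence the complete ring $O$ is local. If $\mathfrak pf\subset\mathfrak p$, then $\mathfrak pB$ is bounded, which is impossible for an open ideal $\mathfrak p$. So $\mathfrak pf=O$, and $\mathfrak p$ is generated by $z_+=f^{-1}$. Thus $O=\C[[z_+]]$ and $B=\C((z_+))$. The case of $D_-$ is symmetric. \qed

{\bf Proposition 3.} {\it We have}
\begin{equation}\label{dec}
\g((z_+))\oplus\g((z_-))=E\oplus\big(\g[[z_+]]\oplus\g[[z_-]]\big).
\end{equation}

{\bf Proof.} The elements of $E_\pm$ are regular at $p_\mp$ and have arbitrary principal parts at $p_\pm$. It remains to show that the space $Y$ of elements of $E$ regular at both points is zero.

We first prove that $\dim Y\le N$. For $a,a'\in Y$ the function $(a,a')$ has no poles on $X$, so it is constant. Let $Y_j\subset Y$ consist of the elements vanishing to order at least $j$ at $p_-$. Then $(Y_1,Y)=0$, and $[Qv,Y_j]\subset Y_{j-1}$ for $j\ge1$. If $x$ is the leading coefficient at $p_-$ of a non-zero element of $Y_2$, it follows that $([v,x],[v',x])=0$ for all $v,v'$. So $(\ad x)^2=0$ and $x=0$, which is absurd. Hence $Y_2=0$. Finally, the leading coefficients embed $Y/Y_1$ and $Y_1$ in $\g$ as mutually orthogonal subspaces. This gives the bound.

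Taking the coefficient of $z_+^{-n}$ defines a surjection of graded Lie algebras
$$\kappa:\ {\rm gr}\,E_+=\bigoplus E_+^n/E_+^{n-1}\ \longrightarrow\ z^{-1}\g[z^{-1}].$$
For $a\in E_+^n$, (\ref{mp}) gives $[Qv,a]=\partial_va+Q[v,a(p_-)]$ with $\partial_va\in E_+^n$. The map $\partial_v$ satisfies the Leibniz rule up to terms of lower filtration. So it induces a derivation of ${\rm gr}\,E_+$, equal to $\ad T_2v$ in degree one. Thus $\g$ acts on ${\rm gr}\,E_+$ and $\kappa$ is equivariant.

Suppose $\kappa$ is not injective. The lowest non-zero component of its kernel is then a quotient module of $H_2$, so its dimension exceeds $N$ by (H1). But each of its elements has a representative in $Y$, obtained by subtracting a lower element with the same principal part. This contradicts the bound.

Hence a non-zero element of $E_+$ has a pole at $p_+$. Likewise a non-zero element of $E_-$ has a pole at $p_-$. As $E=E_++E_-$, we get $Y=0$. \qed

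{\bf Proof of Theorem 1.} Put $n_0=k_0+2$. Clearly (b) implies (a). Lemma 3, Proposition 2, Lemma 1 and Proposition 1 show that (a) implies (c). If (d) holds, then $P=r(\la,p)$ and $Q=r(\la,q)$ satisfy (\ref{lax}) by (\ref{cybe}). Their poles at $p$ and $q$ show that the pair is non-degenerate. So (d) implies (c).

{\it (c) implies (b).} By Lemma 5 and Proposition 1 we have $G_1=\ad\g$. By Lemma 3 the system is not of Liouville type. Write $z=z_+$ and apply the standard diagonalization \cite{ds}. Conjugation by $e^{-y}$, and then by a series $\exp\sum_{i\ge1}z^ib_i$ with $b_i\in J\otimes\m$, brings $\partial_\tau+Pu$ to the form
$$\partial_\tau+w/z+\sum_{i\ge0}z^i\rho_i,\qquad\rho_i\in J\otimes\h\ \mbox{ of weight}\le i+1.$$
As $w$ is regular, the second operator also becomes $\h$-valued. So $(x,\rho_{n-1})$ is a conserved density for every $x\in\h$. In its component of weight $n$, the part quadratic in $y$ has the highest terms $c_\al\,\al(x)\al(w)^{1-n}y_{-\al}\partial^ny_\al$, $\al>0$, modulo total derivatives, with constants $c_\al\ne0$. For $x\ne0$ this law has weight $n$.

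{\it (c) implies (d).} Let $\Gamma$ be the bundle of Lie algebras on $X$ whose stalks are spanned by $E$ outside $p_\pm$ and are $\g_F\cap\g[[z_\pm]]$ at $p_\pm$. Choose a finite set $Z\subset X\setminus\{p_\pm\}$ such that, outside $Z\cup\{p_\pm\}$, the ideal $I$ spans $\Gamma$ and the fibres of $\Gamma$ are semisimple. By rigidity, all fibres outside $Z$ are isomorphic to $\g$.

Let $\kk_Z$ be the closure of $E$ in the sum of the completions of $\g_F$ at $Z$, and put ${\cal W}=\g_F\cap\kk_Z$. An element of ${\cal W}$ with no poles outside $Z\cup\{p_\pm\}$ differs from an element of $E$ by an element of $I$, so it lies in $E$. Since the curve $X\setminus\{p_\pm\}$ is affine, elements of ${\cal W}$ can have arbitrary principal parts outside $Z\cup\{p_\pm\}$. Together with (\ref{dec}), this shows that every finite set of principal parts on $X\setminus Z$ belongs to exactly one element of ${\cal W}$.

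Choose a disc in $X\setminus Z$ containing $p_\pm$, with coordinate $\la$, and trivialize the bundle of Lie algebras $\Gamma$ over it. Let $r(\la,\mu)x$ be the element of ${\cal W}$ with the single principal part $\xi(\mu)x/(\la-\mu)$, where $\xi$ is any holomorphic function without zeros. This is the unique solution of a linear problem depending holomorphically on $\mu$, so $r$ has the required form. The two sides of (\ref{cybe}) lie in ${\cal W}$ and have equal principal parts. Hence they coincide.

We may assume that the trivialization agrees with that of Lemma 5 at $p_+$. After an automorphism is applied to $v$, it agrees at $p_-$ too. Choose $\xi$ so that $\xi(p_\pm)/(\la-p_\pm)=1/z_\pm+O(1)$. Then $P=r(\la,p_+)$ and $Q=r(\la,p_-)$. Lemma 5 gives $T_2=r(p_+,p_-)$ and $T_1=r(p_-,p_+)$. \qed

\section{The Hamiltonian case.}

From now on $T_1=-T_2^*$. Let ${\cal E}$ be the Lie algebra generated by two copies $U,V$ of the space $\g$, with relations (\ref{lax}) between them. These relations have no overlaps, so the enveloping algebra of ${\cal E}$ is $T(U)\otimes T(V)$. Hence ${\cal E}=\f^+\oplus\f$, where $\f^+$ and $\f$ are the free Lie algebras on $U$ and $V$. The inclusion (\ref{mp}) holds in ${\cal E}$, and
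$$[a,x]=[\eps a,x]+\delta_xa,\qquad a\in\f,\ x\in U .$$
The following construction imitates that of the invariant form on a Kac--Moody algebra \cite[Theorem 2.2]{kac}.

\medskip
{\bf Lemma 6.} {\it There is a symmetric invariant form on ${\cal E}$ for which $\f^+$ and $\f$ are isotropic and $\langle x,a\rangle=(x,\eps a)$ for $x\in U$, $a\in\f$.}

{\bf Proof.} Let $\eps_+:\f^+\to\g$ be the homomorphism extending $T_1$. For $y\in\f^+$ and $v\in V$ put $\langle y,v\rangle=-(\eps_+y,v)$. This agrees with the formula of the lemma on $U\times V$, because $T_1=-T_2^*$. We need
\begin{equation}\label{form}
\langle[y,y'],a\rangle=\langle y,[y',a]\rangle,\qquad\langle y,[a,a']\rangle=\langle[y,a],a'\rangle
\end{equation}
for $y,y'\in\f^+$ and $a,a'\in\f$. The first identity holds for $a\in V$ and the second for $y\in U$, since $\eps_+$ and $\eps$ are homomorphisms.

Proceed by induction on the total degree. By (\ref{mp}), a mixed commutator has smaller degree than the sum of the degrees of its factors. So the Jacobi identity and invariance in lower degrees give
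$$\langle y,[y',[a,a']]\rangle=\langle[y,a],[y',a']\rangle+\langle[y',a],[a',y]\rangle=\langle[[y,y'],a],a'\rangle .$$
The left side depends on $a,a'$ only through $[a,a']$, and the right side on $y,y'$ only through $[y,y']$. Their common value therefore defines $\langle[y,y'],[a,a']\rangle$, and (\ref{form}) holds. \qed

{\bf Proposition 4.} {\it The module $G_1$ consists of skew-symmetric operators. If it is standard, then all $G_k$ are standard.}

{\bf Proof.} Invariance gives $\langle[y,x],a\rangle=-\langle y,\delta_xa\rangle$ for $y\in\f^+$, $x\in U$. Taking $y=x$ proves the first claim.

Let $k\ge2$ and let $G_{k-1}$ be standard. Denote by $\bar y$ the image of $y$ under the homomorphism $\f^+\to\g$ that is the identity on $U$. By induction on $j<k$, we have $\langle y,b\rangle=(\bar y,\bar b)$ whenever $y$ has degree $j+1$ and $b\in\f_j$ has class $\bar b\in G_j=\g$. So if $a\in\f_k$ has class $A\in\End\g$, then
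$$\langle[y,x],a\rangle=-(\bar y,Ax)\qquad\mbox{for }y\mbox{ of degree }k.$$
Thus the functional $\langle\cdot,a\rangle$ on the component of degree $k+1$ vanishes on $[\rr,\f^+]$. If $\g\ne sl_2$, then by (H1) it vanishes on $\rr$. It is therefore of the form $y\mapsto(\bar y,b)$ with $b\in\g$, and $A=\ad b$.

For $\g=sl_2$, a generic $T_2$ is diagonal in the Pauli basis, up to automorphisms applied to $u$ and $v$. It is then a value of the elliptic $r$-matrix \cite{cher}. By Lemma 5 and Proposition 1, $\dim\f/\f_{k+1}=(k+1)N$ for such $T_2$. By Lemma 1, the inequality $\dim\f/\f_{k+1}\le(k+1)N$ holds for every $T_2$. As $G_k\supset\ad\g$, the claim follows. \qed

{\bf Proof of Theorem 2.} The map $a\mapsto(x\mapsto\eps\delta_xa)$ is a cocycle on $\f$ with values in $\End\g$, and it sends $\f_1=\ker\eps$ onto $G_1$. By Whitehead's lemma, $G_1\subset\ad\g$ if and only if this cocycle is a coboundary modulo $\ad\g$. On the generators this is (\ref{crit}). In the same way, $G_1=0$ if and only if (\ref{crit}) has a solution with $S=0$.

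Suppose there is a law of weight $\ge2$ and $G_1\ne0$. By Lemma 2(iv), $G_1$ is transitive. Its elements are skew, so the left side of (\ref{key}) is zero. Lemma 2(i) gives $G_1\subset\ad\g$. Hence (\ref{crit}) is necessary.

If (\ref{crit}) holds with $S=0$, then $\partial_\tau+Ru$ commutes with $\partial_t+T_2v$. So $u'=u_\tau+[Ru,u]$ satisfies $u'_t=[u',T_2v]$. The function $(u',u')$ has zero $t$-derivative. It makes the system of Liouville type and is a conserved density of weight two.

In the remaining case $G_1=\ad\g$. Propositions 4 and 1 give (c), hence also (b) and (d). It remains to construct the compatible bracket and to prove unitarity. We use the notation of Section 3.

Let $E^\perp$ be the space of $\g$-valued 1-forms on the punctured formal discs at $p_\pm$ that annihilate $E$ under the sum of the two residues. It is an $E$-module. By (\ref{dec}), it is complementary to the regular forms. Let $P'u$ and $Q'v$ be its elements with the principal parts $u\,dz_+/z_+$ and $v\,dz_-/z_-$. Pair them with $Q(\g)$ and $P(\g)$ and use $T_1=-T_2^*$. We find that $P'u$ has the value $T_1u\,dz_-$ at $p_-$, and $Q'v$ has the value $T_2v\,dz_+$ at $p_+$. Comparing principal parts, we obtain
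\begin{equation}\label{dual}
[P'u,Qv]=P'[u,T_2v]+Q'[T_1u,v]=[Pu,Q'v].
\end{equation}
Put $\beta(u,u')=[P'u,Pu']-[Pu,P'u']$. By (\ref{lax}) and (\ref{dual}),
$$[Qv,\beta(u,u')]=\beta([T_2v,u],u')+\beta(u,[T_2v,u']).$$
So the values of $\beta$ span a finite-dimensional $E_-$-module. But $I_-$ spans $\g_F$ and is a module over ${\cal O}(X\setminus p_-)$, so it sends any non-zero form to an infinite-dimensional space. Hence $\beta=0$.

The image of a basis of $\g$ under $P$ is a basis of $\g_F$. On each disc the operator $\omega=P'P^{-1}$ is thus defined, and $[\omega x,y]=[x,\omega y]$. Such an operator is scalar. Indeed, over the algebraic closure it preserves each Cartan subalgebra and has all the roots as eigenvectors. So it is scalar on each Cartan subalgebra, and every semisimple element is an eigenvector. Thus $P'=\omega P$ for a scalar 1-form $\omega=(1+O(z_\pm))\,dz_\pm$, and $Q'=\omega Q$ by (\ref{dual}). It follows that $\omega E\subset E^\perp$. Both spaces are complementary to the regular forms, so $\omega E=E^\perp$.

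Let $\eta$ be a rational 1-form on $X$ whose only poles are simple poles at $p_\pm$, with residues $\pm1$. Put $f=\eta/\omega$. For $a,b\in E$ the function $(a,b)$ is regular outside $p_\pm$. So the two residues of $(fa,b)\,\omega=(a,b)\,\eta$ add up to zero. This means that $fE\subset E$.

Use $\la=1/f$ as the local parameter at both points. Then $S_\la(u,v)=\la(Pu-Qv)$ is an operator on $\g\oplus\g$ of the form ${\bf 1}+O(\la)$. The off-diagonal blocks of its linear coefficient are $T_1$ and $-T_2$. By (\ref{dec}), the elements of $E$ with poles of order at most two are exactly the $\la^{-2}S_\la x+\la^{-1}S_\la x'$. Applying this to $[\la^{-1}S_\la x,\la^{-1}S_\la y]$, we obtain (\ref{pencil}). It implies that $[\cdot,\cdot]_1$ is a Lie bracket compatible with the usual one.

Finally, $f=(fa,b)/(a,b)$ lies in $F$, so $\omega$ is rational. In the construction of $r$, add the zeros and poles of $\omega$ to $Z$, and define $\xi$ by $\omega=d\la/\xi(\la)$. This $\xi$ has the required values at $p_\pm$. For $a,b\in E$ the residues of $(a,b)\,\omega$ at $Z$ add up to zero, because those at $p_\pm$ do. By continuity the same holds for $a,b\in\kk_Z$. The residue theorem for $(r(\cdot,\mu)x,r(\cdot,\nu)y)\,\omega$ now gives
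$$(x,r(\mu,\nu)y)+(r(\nu,\mu)x,y)=0 ,$$
so $r$ is unitary. \qed

\section{Conclusion.}

For systems (\ref{chir}) that are not of Liouville type, higher conservation laws, Lax pairs and $r$-matrices are equivalent forms of integrability. In particular, conservation laws along one characteristic force conservation laws along the other. In the Hamiltonian case the compatible bracket construction is exhaustive, and integrability is decided by the linear system (\ref{crit}) for $R$ and $S$.

Three questions remain. For $T_1\ne-T_2^*$ our number $n_0$ comes from a Noetherian argument and is not explicit. We have not classified the systems of Liouville type. It would also be interesting to know which of the non-Hamiltonian systems in Theorem 1 come from compatible Lie brackets, and which come from compatible associative products.

\begin{thebibliography}{99}

\bibitem{pohl} K. Pohlmeyer, {\it Integrable Hamiltonian systems and interactions through quadratic constraints}, Commun. Math. Phys. {\bf 46}, 207--221, 1976.

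\bibitem{cher} I.V. Cherednik, {\it Relativistically invariant quasiclassical limits of integrable two-dimensional quantum models}, Theoret. and Math. Phys. {\bf 47}, 422--425, 1981.

\bibitem{cy} K. Costello and M. Yamazaki, {\it Gauge theory and integrability, III}, arXiv:1908.02289.

\bibitem{gs} I.Z. Golubchik and V.V. Sokolov, {\it Compatible Lie brackets and integrable equations of the principal chiral model type}, Funct. Anal. Appl. {\bf 36}, 172--181, 2002.

\bibitem{os} A.V. Odesskii and V.V. Sokolov, {\it Integrable matrix equations related to pairs of compatible associative algebras}, arXiv:math/0604574.

\bibitem{sochen} N. Sochen, {\it Integrable generalized principal chiral models}, arXiv:hep-th/9607009.

\bibitem{hlav} L. Hlavat\'y, {\it All generalized $SU(2)$ chiral models have spectral dependent Lax formulation}, arXiv:solv-int/9803017.

\bibitem{moh} N. Mohammedi, {\it On the geometry of classically integrable two-dimensional non-linear sigma models}, arXiv:0806.0550.

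\bibitem{sev} P. \v{S}evera, {\it On integrability of 2-dimensional $\sigma$-models of Poisson-Lie type}, arXiv:1709.02213.

\bibitem{zs} A.V. Zhiber and A.B. Shabat, {\it Klein--Gordon equations with a nontrivial group}, Sov. Phys. Dokl. {\bf 24}, 607--609, 1979.

\bibitem{os2} A.V. Odesskii and V.V. Sokolov, {\it Pairs of compatible associative algebras, classical Yang-Baxter equation and quiver representations}, arXiv:math/0611200.

\bibitem{abedin} R. Abedin, {\it Geometrization of solutions of the generalized classical Yang-Baxter equation and a new proof of the Belavin-Drinfeld trichotomy}, arXiv:2107.10722.

\bibitem{bd} A.A. Belavin and V.G. Drinfeld, {\it Solutions of the classical Yang-Baxter equation for simple Lie algebras}, Funct. Anal. Appl. {\bf 16}, 159--180, 1982; {\it Classical Yang-Baxter equation for simple Lie algebras}, ibid. {\bf 17}, 220--221, 1983.

\bibitem{gm} M.P. Grabowski and P. Mathieu, {\it Integrability test for spin chains}, J. Phys. A {\bf 28}, 4777--4798, 1995.

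\bibitem{lss} A.N. Leznov, V.G. Smirnov and A.B. Shabat, {\it The group of internal symmetries and the conditions of integrability of two-dimensional dynamical systems}, Theoret. and Math. Phys. {\bf 51}, 322--330, 1982.

\bibitem{weis} B.Yu. Weisfeiler, {\it Infinite-dimensional filtered Lie algebras and their connection with graded Lie algebras}, Funct. Anal. Appl. {\bf 2}, 88--89, 1968.

\bibitem{sw} J.A. Sanders and J.P. Wang, {\it On the integrability of homogeneous scalar evolution equations}, J. Differential Equations {\bf 147}, 410--434, 1998.

\bibitem{gl} H. Garland and J. Lepowsky, {\it Lie algebra homology and the Macdonald-Kac formulas}, Invent. Math. {\bf 34}, 37--76, 1976.

\bibitem{kost} B. Kostant, {\it Eigenvalues of a Laplacian and commutative Lie subalgebras}, Topology {\bf 3}, suppl. 2, 147--159, 1965.

\bibitem{rich} R.W. Richardson, {\it Commuting varieties of semisimple Lie algebras and algebraic groups}, Compositio Math. {\bf 38}, 311--327, 1979.

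\bibitem{rowen} L.H. Rowen, {\it Polynomial identities in ring theory}, Academic Press, 1980.

\bibitem{ds} V.G. Drinfeld and V.V. Sokolov, {\it Lie algebras and equations of Korteweg-de Vries type}, J. Soviet Math. {\bf 30}, 1975--2036, 1985.

\bibitem{kac} V.G. Kac, {\it Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\end{thebibliography}
\end{document}
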